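\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\scrN}{\mathscr{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\hp}{\operatorname{HP}_0}
\newcommand{\IHT}{\IH^*_{T^!}(\fN^!)}
\newcommand{\HT}{\Ho^*_{T^!}(\fM^!)}
\newcommand{\Zss}{Z^{\mathrm{ss}}}

\begin{document}
\begin{center}
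Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Hypertoric Poisson homology via squarefree monomials}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
Proudfoot proved that the degree zero Poisson homology of a deformed hypertoric cone is canonically isomorphic to the equivariant intersection cohomology of the dual cone. We give a short proof by writing the isomorphism down on generators. It takes an independent squarefree monomial to the class of the cycle cut out by the corresponding coordinates.
\end{quote}
}

\section{Introduction}
The {\bf degree zero Poisson homology} of an affine Poisson variety $X$ is the vector space $\hp(X):=\C[X]/\{\C[X],\C[X]\}$. For a cone with a projective symplectic resolution, Etingof and Schedler conjectured that its dimension is constant under Poisson deformation \cite[1.3.1(a)]{ES}. Proudfoot proved a stronger statement for a hypertoric cone $\fN$. If $\scrN$ is the standard deformation of $\fN$, and $\fN^!$ is the dual cone with its torus $T^!$, then $\hp(\scrN)$ is canonically isomorphic to $\IHT$ \cite[3.1]{Pr}.

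The proof in \cite{Pr} is indirect. It first degenerates $\hp(\scrN)$ to the Stanley--Reisner ring of a broken circuit complex, using the intersection Betti numbers of $\fN^!$, which were found in \cite{PW} by counting points over finite fields. It then extends all three modules to sheaves on a lattice of flats and applies three theorems of Braden and Proudfoot \cite{BP}: intersection cohomology gives a minimal extension sheaf, broken circuit rings give another, and such sheaves are unique and rigid.

Our proof uses none of these results, and it needs no induction over smaller hypertoric varieties. We show that both sides are quotients of one explicit module $A$, and that the relations on the topological side also hold on the Poisson side. This gives a surjection $\IHT\to\hp(\scrN)$, and an inequality of ranks shows that it is injective. The outside inputs, all stated in Section \ref{hypertoric}, are the decomposition theorem, the basic geometry of $\fN^!$, and the presentations of two ordinary cohomology rings.

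The closest earlier work is that of McBreen and Proudfoot \cite{MP}, who compare intersection cohomology with a specialization of quantum cohomology. From them we take the idea of treating both sides as quotients of the cohomology of a resolution, generated by independent squarefree monomials, and of tracking the supports of these classes. Their comparison relies on the quantum product and on the Betti numbers of \cite{PW}, and it does not concern Poisson homology. The idea of restricting to the open stratum comes from \cite[\S 6]{PW}.

After fixing notation in Section \ref{hypertoric}, we state the theorem in Section \ref{results}. Section \ref{generators} finds generators for $\hp(\scrN)$, Section \ref{numerics} compares ranks, and Section \ref{canonical} constructs the isomorphism.

\section{Hypertoric varieties}\label{hypertoric}
Let $G\subset T^n=(\C^*)^n$ be a connected subtorus of dimension $r$, acting on $\C^n$ with nonzero weights $x_1,\ldots,x_n\in\fg^*$. We call $I\subset\{1,\ldots,n\}$ {\bf independent}, a {\bf basis}, a {\bf circuit} or a {\bf flat} if it is one in the matroid of these vectors. Put
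$$\Lambda:=\Big\{\alpha\in\Z^n\;\Big|\;\sum\alpha_ix_i=0\Big\}.$$
As in \cite{Pr}, we assume that $G$ is {\bf unimodular}, so that the maximal minors of the weight matrix lie in $\{0,\pm1\}$. By Cramer's rule, the coefficients that express a weight in terms of an independent set then lie in $\{0,\pm1\}$. Thus each circuit is the support of some $\alpha\in\Lambda$ with entries in $\{0,\pm 1\}$, called a {\bf signed circuit}.

Let $P:=\C[e_1,\ldots,e_n]$. We identify $v\in\fg$ with $\sum x_i(v)e_i$, so that $R:=\Sym\fg$ is a subring of $P$. Write $e_I:=\prod_{i\in I}e_i$, and set
$$W:=\C\{e_I\mid I\text{ independent}\}\qquad\text{and}\qquad A:=R\cdot W\subset P.$$
The {\bf support} of a monomial $m$ is the set of $i$ such that $e_i$ divides $m$. Let $V(m)\subset\fg^*$ be the span of the corresponding weights, and call its dimension the {\bf rank} of $m$. A monomial lies in $W$ exactly when its rank equals its degree.

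The Poisson side of the theorem concerns
$$\scrN:=\Spec\C[z_1,\ldots,z_n,w_1,\ldots,w_n]^G,$$
where $z_i$ and $w_i$ have opposite weights and $\{z_i,w_j\}=\delta_{ij}$. We embed $P$ in $\C[\scrN]$ by $e_i\mapsto z_iw_i$. The subring $R$ is Poisson central, and the {\bf hypertoric cone} $\fN$ is the zero fiber of $\scrN\to\Spec R$. In the gradings on Poisson homology and on cohomology, a polynomial of degree $d$ in the $e_i$ has degree $2d$.

For the topological side, let $D$ be the torus dual to $T^n$, let $G^!\subset D$ be the subtorus with cocharacter lattice $\Lambda$, and let $T^!:=D/G^!$. Then $\Ho^*(BD)=P$ and $\Ho^*(BT^!)=R$. Let $D$ act on $\C^{2n}$, scaling the coordinate $a_i$ by the character $e_i$ and the coordinate $b_i$ by its inverse, and put
$$Z:=\Big\{(a,b)\in\C^{2n}\;\Big|\;\sum a_ib_ie_i\in\fg\Big\}.$$
The {\bf dual cone} $\fN^!:=Z/\!\!/G^!$ has dimension $2r$. A generic character $\theta^!$ of $G^!$ determines a semistable locus $\Zss$, on which $G^!$ acts freely, and a projective resolution
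$$\pi:\fM^!:=\Zss/G^!\to\fN^!.$$
The fibers of the moment map $\mu:=\sum a_ib_ie_i:\fN^!\to\fg$ are finite unions of $T^!$-orbits, because each curve $a_ib_i=\text{constant}$ is a finite union of $\C^*$-orbits.

We will use the following standard facts.
\begin{enumerate}
\item[(a)] {\em The hyperk\"ahler description} \cite{BD}. The map
$$h:\C^{2n}\to\R^n\times\C^n,\qquad h(a,b):=\big((|a_i|^2-|b_i|^2)_i,\,(a_ib_i)_i\big),$$
is surjective, and is the quotient by the compact form of $D$. The cone $\fN^!$ is the quotient of $h^{-1}(\fg_\R\times\fg)$ by the compact form of $G^!$. For a suitable $\eta\in\R^n$, the set $h^{-1}\big((\eta+\fg_\R)\times\fg\big)$ is contained in $\Zss$.

\item[(b)] {\em The stratification} \cite[\S 2]{PW}. For a flat $F$, let $S_F\subset\fN^!$ consist of the points whose representatives in (a) have $a_i=b_i=0$ exactly for $i\in F$. These sets form a stratification, and $\dim S_F=2(r-\rk F)$. Over the open stratum $U:=S_\emptyset$, the fibers of $Z\to\fN^!$ are free $G^!$-orbits and $\pi$ is an isomorphism.

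\item[(c)] {\em The cohomology of the resolution} \cite{Ko}, \cite[4.4]{HP}. The Kirwan map $\kappa:P\to\Ho^*_D(\Zss)=\HT$ is surjective, and its kernel is spanned by the monomials with dependent support. Also, $\Ho^*(\fM^!)$ vanishes in odd degree \cite[\S 6]{BD}.

\item[(d)] {\em The cohomology of the open stratum.} By (a), $\Ho^*_{T^!}(U)$ is the ordinary cohomology of $\{y\in\fg_\R\otimes\R^3\mid x_i(y)\neq0\text{ for all }i\}$, and $e_i$ maps to the pullback along $x_i$ of the Euler class of the Hopf bundle on $\R^3\smallsetminus\{0\}$. By \cite[\S 5]{dLS} or \cite[\S\S 4--5]{Mo}, the kernel of $P\to\Ho^*_{T^!}(U)$ is the ideal generated by the squares $e_i^2$ and the polynomials $\sum_{i\in C}\alpha_ie_{C\smallsetminus i}$, where $\alpha$ is a signed circuit with support $C$.

\item[(e)] {\em The decomposition theorem} \cite[6.2.5]{BBD}, \cite[5.3]{BL}. Let $\IC$ be the equivariant intersection complex of $\fN^!$, normalized by $\IC|_U=\C_U$. It is a summand of the derived pushforward $\pi_*\C$. We fix equivariant morphisms $s:\IC\to\pi_*\C$ and $p:\pi_*\C\to\IC$ that are the identity over $U$ and satisfy $ps=1$.
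\end{enumerate}

\begin{remark}
The condition $x_i\neq0$ is implicit in \cite[\S 6]{Pr}, where the kernels of the weights are taken to be hyperplanes. It cannot be dropped. If $x_i=0$, then $\{z_i,-\}=\partial/\partial w_i$ maps $\C[\scrN]$ onto itself, so $\hp(\scrN)=0$.
\end{remark}

\section{The result}\label{results}
For an independent set $I$, define
$$u_I:=p\,\kappa(e_I)\in\IH^{2|I|}_{T^!}(\fN^!).$$
We first show that this class is canonical. Let $Y_I\subset\fN^!$ be the locus where $a_ib_i=0$ for all $i\in I$. A second subscript on a cohomology group will indicate supports.

\begin{lemma}\label{support}
If $I$ is independent and $k=|I|$, then the restriction map
$$\Ho^{2k}_{T^!,\,Y_I}(\fN^!;\IC)\to\Ho^{2k}_{T^!,\,Y_I\cap U}(U;\C)$$
is injective.
\end{lemma}

\begin{proof}
Let $F$ be a flat of rank $c>0$. The cocharacters $x_i$ of $T^!$ with $i\in F$ fix $S_F$ pointwise, so the orbits in $S_F$ have dimension at most $r-c$. The same bound therefore holds for the fibers of $\mu|_{S_F}$. Since $\mu(Y_I)$ lies in a subspace of dimension $r-k$, the codimension of $Y_I\cap S_F$ in $S_F$ is at least $k-c$.

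By the cosupport condition, the $!$-restriction of $\IC$ to $S_F$ has locally constant cohomology sheaves, all in degrees greater than $2c$. Its $!$-restriction to $Y_I\cap S_F$ thus lies in degrees greater than $2c+2(k-c)=2k$. Taking the strata one at a time, we find that cohomology with supports in $Y_I\smallsetminus U$ vanishes in degree $2k$. The lemma follows from the long exact sequence.
\end{proof}

The coordinate $a_i$ is a section of an equivariant line bundle on $\fM^!$ with Chern class $\kappa(e_i)$, and $b_i$ is a section of its dual. Choose one of $a_i,b_i$ for each $i\in I$. Together these form a section of a bundle of rank $k$ that vanishes only over $Y_I$. Its localized Euler class lies in $\Ho^{2k}_{T^!,Y_I}(\fN^!;\pi_*\C)$ and lifts $\pm\kappa(e_I)$. Applying $p$, we obtain a lift of $\pm u_I$ to $\Ho^{2k}_{T^!,Y_I}(\fN^!;\IC)$, which we call an {\bf Euler lift}.

The restriction of an Euler lift to $U$ is the localized Euler class of the same section over $U$, and by Lemma \ref{support} this determines the lift. Hence $u_I$ depends on neither $\theta^!$ nor $p$. Choosing $a_i$ for every $i$, we may think of $u_I$ as the class of the cycle $\{a_i=0\text{ for all }i\in I\}$.

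\begin{theorem}\label{main}
There is a unique homomorphism of graded $\Sym\fg$-modules
$$\hp(\scrN)\to\IHT$$
that takes the class of $\prod_{i\in I}z_iw_i$ to $u_I$ for every independent set $I$. It is an isomorphism of free modules, and it induces an isomorphism of graded vector spaces $\hp(\fN)\cong\IH^*(\fN^!)$.
\end{theorem}

The isomorphism is thus canonical: it is determined by the inclusion $G\subset T^n$ alone.

\section{Generators for \boldmath{$\hp(\scrN)$}}\label{generators}
For $\alpha\in\Lambda$, write $\partial_\alpha:=\sum\alpha_i\partial_i$, where $\partial_i:=\partial/\partial e_i$, and write $e^{|\alpha|}:=\prod e_i^{|\alpha_i|}$. Since $\partial_\alpha$ kills $\fg$, the space
$$J:=\sum_{\alpha\in\Lambda}\partial_\alpha\big(e^{|\alpha|}P\big)$$
is a graded $R$-submodule of $P$. The following presentation is from \cite[\S 4]{Pr}; we include a proof.

\begin{proposition}\label{presentation}
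The inclusion $P\subset\C[\scrN]$ induces an isomorphism $P/J\cong\hp(\scrN)$.
\end{proposition}

\begin{proof}
Let $y_\alpha:=\prod_{\alpha_i>0}z_i^{\alpha_i}\prod_{\alpha_i<0}w_i^{-\alpha_i}$. Then $\C[\scrN]=\bigoplus_{\alpha\in\Lambda}y_\alpha P$, and the bracket respects this grading by $\Lambda$. For $f,g\in P$, the Leibniz rule gives
$$\{y_\alpha f,e_i\}=\alpha_i\,y_\alpha f\qquad\text{and}\qquad\{y_\alpha f,\,y_{-\alpha}g\}=\partial_\alpha\big(e^{|\alpha|}fg\big).$$
By the first formula, each summand with $\alpha\neq0$ consists of brackets. By the second, the span of the brackets meets $P$ in $J$.
\end{proof}

\begin{proposition}\label{span}
We have $P=A+J$.
\end{proposition}

\begin{proof}
By induction on degree, it suffices to show that $P=W+J+\fg P$. Suppose that $\ell$ is a nonzero linear form on the homogeneous polynomials of degree $d$ that kills those in $W+J+\fg P$. Among the monomials on which $\ell$ is nonzero, choose one of maximal rank $k$. It is not in $W$, so $k<d$.

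Write this monomial as $m_0e_{Q_0}$, where $Q_0$ is the set of $i$ in its support for which division by $e_i$ lowers the rank. Put
$$V:=V(m_0e_{Q_0}),\qquad V_0:=V(m_0),\qquad F:=\{j\mid x_j\in V\},\qquad q:=|Q_0|.$$
The weights indexed by $Q_0$ take part in no linear relation among the weights of the factors. They therefore form a basis of $V/V_0$, and removing any one factor from $m_0$ does not lower its rank.

Now let $Q\subset F$ be any set that indexes a basis of $V/V_0$, and let $m:=m_0e_Q$. Then $V(m)=V$, and division by $e_i$ lowers the rank of $m$ exactly when $i\in Q$. Choose a subset $I$ of the support of $m$ that indexes a basis of $V$; it contains $Q$. Choose $v_i\in\fg$ with $x_{i'}(v_i)=\delta_{ii'}$ for $i,i'\in I$, and put $\bar v_i:=\sum_{j\in F}x_j(v_i)e_j$.

For $j\in F\smallsetminus I$, the relation $x_j=\sum_{i\in I}x_j(v_i)x_i$ is a signed circuit $\alpha$ with $e^{|\alpha|}$ dividing $e_jm$. Hence $J$ contains
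$$\sum_{j\in F}\Big(\partial_j-\sum_{i\in I}x_j(v_i)\partial_i\Big)(e_jm)\;=\;\big(|F|+d-k\big)\,m-\sum_{i\in I}\bar v_i\,\partial_im,$$
where the summands on the left with $j\in I$ are zero. If $i\in I\smallsetminus Q$, then every monomial of $(v_i-\bar v_i)\partial_im$ has rank $k+1$, so $\ell(\bar v_i\partial_im)=\ell(v_i\partial_im)=0$. Applying $\ell$ therefore gives
\begin{equation}\label{euler}
\big(|F|+d-k\big)\,\ell(m_0e_Q)=\sum_{i\in Q}\sum_{j\in F}x_j(v_i)\,\ell(m_0e_{Q\smallsetminus i}\,e_j).
\end{equation}

Define a nonzero alternating function $\omega$ on $F^q$ by
$$\omega(j_1,\ldots,j_q):=\det(x_{j_1},\ldots,x_{j_q})\;\ell(m_0e_{j_1}\cdots e_{j_q}),$$
with determinants taken in a fixed basis of $V/V_0$. For $i\in Q$, the vector $v_i$ annihilates $V_0$. By Cramer's rule, replacing $i$ by $j$ in $Q$ then multiplies the determinant by $x_j(v_i)$. So \eqref{euler} says that $\Theta\omega=(|F|+d-k)\,\omega$ at every tuple where $\omega$ is nonzero, where
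$$(\Theta\omega)(j_1,\ldots,j_q):=\sum_{t=1}^q\sum_{j\in F}\omega(j_1,\ldots,j_{t-1},j,j_{t+1},\ldots,j_q).$$
For the standard Hermitian inner product, it follows that
$$\langle\Theta\omega,\omega\rangle=\big(|F|+d-k\big)\langle\omega,\omega\rangle>|F|\,\langle\omega,\omega\rangle.$$
But $\Theta$ is the Hermitian operator by which the all-ones matrix acts, as a derivation, on $\bigwedge^q\C^F$. That matrix has eigenvalues $|F|,0,\ldots,0$, so every eigenvalue of $\Theta$ is $|F|$ or $0$. (When $q=0$, we have $\Theta=0$.) This is a contradiction.
\end{proof}

\begin{remark}
The last step is the familiar fact that the eigenvalues of the Laplacian of a simplicial complex are at most the number of vertices. For matroid complexes, the whole spectrum was determined by Kook, Reiner and Stanton \cite{KRS}.
\end{remark}

\section{Numerics}\label{numerics}
We now compare the ranks of our two $R$-modules. The surjectivity in the next lemma also appears in \cite{MP}.

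\begin{lemma}\label{kirwan}
The quotient of $A$ by the submodule generated by the $e_B$, for $B$ a basis, is torsion. The Kirwan map restricts to an isomorphism $A\cong\HT$.
\end{lemma}

\begin{proof}
If $I$ is independent but not a basis, choose a nonzero $v\in\fg$ with $x_i(v)=0$ for all $i\in I$. Then $ve_I$ is a linear combination of monomials $e_{I'}$ with $I'$ independent and larger than $I$. The first statement follows by downward induction.

Setting $e_j=0$ for all $j$ outside a basis $B$ kills $\ker\kappa$, kills $e_{B'}$ for every other basis $B'$, and is injective on $Re_B$. The classes $\kappa(e_B)$ are therefore linearly independent over $R$. Thus $A\cap\ker\kappa$ is torsion, and since it lies in $P$, it is zero.

For surjectivity, it suffices to show that $P=W+\ker\kappa+\fg P$. A monomial $m$ that lies in neither $W$ nor $\ker\kappa$ has independent support $I$ and is divisible by some $e_i^2$. Choose $v\in\fg$ with $x_{i'}(v)=\delta_{ii'}$ for $i'\in I$. Then $m-v\,m/e_i$ is a combination of monomials with strictly larger support, and we conclude by downward induction on the support.
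\end{proof}

Together with (e), this shows that $\IHT$ is isomorphic to a summand of $A$. In particular, it is torsion-free and is generated by the classes $u_I$.

\begin{proposition}\label{ranks}
We have $\rk_R\IHT\leq\rk_R\hp(\scrN)$.
\end{proposition}

\begin{proof}
By Propositions \ref{presentation} and \ref{span}, $\hp(\scrN)=P/J$ is finitely generated. We may therefore choose a real point $\lambda\in\fg_\R^*$ such that $\dim\big((P/J)\otimes_R\C_\lambda\big)=\rk_R(P/J)$, and such that $\lambda$ is not in the span of fewer than $r$ weights. For $\sigma\in\{\pm1\}^n$, put
$$\Delta_\sigma:=\Big\{t\in\R^n\;\Big|\;\sum t_ix_i=\lambda\text{ and }\sigma_it_i>0\text{ for all }i\Big\}.$$
Let $\Sigma$ be the set of $\sigma$ for which $\Delta_\sigma$ is nonempty and bounded. We will show that $|\Sigma|$ lies between the two ranks.

Regard $e_i$ as the function $t_i$. For $\sigma\in\Sigma$, integration over $\Delta_\sigma$ is an $R$-linear map $P\to\C_\lambda$. It kills $\partial_\alpha(e^{|\alpha|}f)$, because a line in direction $\alpha$ that meets $\Delta_\sigma$ does so in an interval at whose endpoints $e^{|\alpha|}$ vanishes. The $\Delta_\sigma$ are disjoint open subsets of one affine space, so these integrals are linearly independent by the Weierstrass approximation theorem. Thus $|\Sigma|\leq\rk_R(P/J)$.

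For every basis $B$, the locus $Y_B$ equals $Y:=\mu^{-1}(0)$. By (a), $Y\cap U$ is a disjoint union of $r$-dimensional orbits $O_\sigma$, one for each $\sigma\in\{\pm1\}^n$ that is the sign vector of $(x_i(y))_i$ for some $y\in\fg_\R$. On $O_\sigma$ we have $a_i\neq0=b_i$ if $\sigma_i=1$, and $a_i=0\neq b_i$ if $\sigma_i=-1$. The classes $[O_\sigma]$ form a basis of $\Ho^{2r}_{T^!,Y\cap U}(U;\C)$. For each such $\sigma$ the set $\Delta_\sigma$ is bounded, since $\sum|t_i|\,|x_i(y)|=\lambda(y)$ on it.

Given $B$, write $\lambda=\sum_{i\in B}\lambda_ix_i$. Form the Euler lift of $\pm u_B$ using $b_i$ when $\lambda_i>0$ and $a_i$ when $\lambda_i<0$. Its restriction to $U$ involves only the orbits $O_\sigma$ on which these coordinates vanish, namely those with $\sigma_i\lambda_i>0$ for all $i\in B$. For these, $\Delta_\sigma$ is nonempty: give each $t_j$ with $j\notin B$ a small value of sign $\sigma_j$, and solve for the remaining coordinates. So all of our lifts restrict into the span of $\{[O_\sigma]\mid\sigma\in\Sigma\}$. By Lemma \ref{support}, the lifts, and hence the classes $u_B$, span a vector space of dimension at most $|\Sigma|$. Lemma \ref{kirwan} now gives $\rk_R\IHT\leq|\Sigma|$.
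\end{proof}

\begin{remark}
In \cite[\S 5]{Pr}, equality of the two ranks is deduced from \cite{BLPW} or \cite{PW}. Integration over bounded chambers is borrowed from the theory of hypergeometric integrals; see for example \cite{Va}.
\end{remark}

\section{The canonical isomorphism}\label{canonical}
Both sides of Theorem \ref{main} are now quotients of $A$, and it remains to compare the relations.

\begin{lemma}\label{kernel}
The kernel of $p\kappa:A\to\IHT$ is contained in $J$.
\end{lemma}

\begin{proof}
Let $\epsilon:=1-sp$. As an endomorphism of $\pi_*\C$, it acts on $\Ho^*_{T^!}(\pi^{-1}\Omega)$ for every invariant open set $\Omega\subset\fN^!$, compatibly with restriction. It acts by zero when $\Omega=U$, and its image on $\HT$ is $\ker p$. By Lemma \ref{kirwan}, it suffices to show that $\epsilon\kappa(e_I)\in\kappa(W\cap J)$ for every independent set $I$. Using (c), write $\epsilon\kappa(e_I)=\kappa(f)$, where $f$ is a combination of monomials of degree $|I|$ with independent supports.

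We first show that $f\in W$. If not, some monomial of $f$ has support $I'$ with $|I'|<|I|$. Choose $j\in I\smallsetminus I'$ such that $I'\cup\{j\}$ is independent, and let $\Omega:=\{a_jb_j\neq0\}$. Over $\Omega$ the section $a_j$ has no zeros, so $\kappa(e_I)$ restricts to zero there, and hence so does $\kappa(f)$. By independence, there is a point $(y,v)\in(\eta+\fg_\R)\times\fg$ with $y_i=x_i(v)=0$ for $i\in I'$ and $x_j(v)=1$. By (a), any point of $h^{-1}(y,v)$ is semistable. It lies over $\Omega$ and is fixed by the coordinate subtorus of $D$ indexed by $I'$. Restricting to this point and this subtorus, we see that $f$ vanishes when we set $e_i=0$ for all $i\notin I'$. This contradicts the choice of $I'$.

We next show that $f\in J$. Since $\epsilon$ vanishes over $U$, fact (d) writes $f$ as a linear combination of polynomials $me_i^2$ and $m\,\partial_\alpha e_C$, where $m$ is a monomial and $\alpha$ is a signed circuit with support $C$. All monomials of $m\,\partial_\alpha e_C$ have the same rank and degree, so either all of them lie in $W$ or none does. Because $f\in W$, we may discard the terms $me_i^2$ and the terms $m\,\partial_\alpha e_C$ that are not in $W$. In each remaining term the support of $m$ is disjoint from $C$, so $m\,\partial_\alpha e_C=\partial_\alpha(e_Cm)\in J$.
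\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{kirwan} and \ref{kernel}, the map $A\to P/J=\hp(\scrN)$ factors through a graded $R$-linear map
$$\phi:\IHT\to\hp(\scrN),\qquad\phi(u_I)=[e_I].$$
It is surjective by Proposition \ref{span}, so its kernel has rank zero by Proposition \ref{ranks}. Its source is torsion-free, so $\phi$ is an isomorphism. The inverse of $\phi$ is the required map, and it is unique because the classes $[e_I]$ generate.

By (c) and (e), $\IH^*(\fN^!)$ vanishes in odd degree. The spectral sequence for equivariant intersection cohomology therefore degenerates, so $\IHT$ is free over $R$ and its quotient by $\fg$ is $\IH^*(\fN^!)$. The quotient of $\hp(\scrN)$ by $\fg$ is $\hp(\fN)$, which proves the last assertion.
\end{proof}

\begin{remark}
We close by comparing our isomorphism with that of \cite[\S 6]{Pr}; nothing above depends on this comparison. The latter is characterized by preserving $1$ and extending to an isomorphism of sheaves on the lattice of flats. The stalks at a flat $F$ are the two sides of Theorem \ref{main} for the weights $x_i$ with $i\in F$. On the Poisson side, restriction to this stalk sets $e_i=0$ for $i\notin F$. On the topological side, it is restriction to a small normal slice at a general point of $S_F$. This slice is a neighborhood of the vertex in the dual cone for those weights, with the same coordinates $a_i,b_i$ for $i\in F$ \cite[\S 2]{PW}. If $I\not\subset F$, the slice misses $Y_I$, so $u_I$ restricts to zero. If $I\subset F$, then $u_I$ restricts to $u_I$, since an Euler lift is determined on the open stratum. Our isomorphisms therefore commute with restriction, and so they agree with those of \cite{Pr}.
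\end{remark}

\end{document}
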